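\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}

\title{A short proof of the optimal variance bound for\\ nodal intersections with a segment on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cZ$ be the number of zeros of an arithmetic random wave of eigenvalue $4\pi^2m$ on a segment in the two-dimensional torus, and let $N$ be the dimension of the eigenspace. Maffucci proved $\Var\cZ\ll m/N$ for rational slopes. For irrational slopes he proved this bound for almost all $m$, or under a conjecture on lattice points in short arcs, and a weaker bound in general. We give one short argument that proves $\Var\cZ\ll m/N$ for every slope and every $m$. It uses only the Kac--Rice formula, Jensen's formula and the classical formula for $N$.
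\end{abstract}

\section{Introduction}

Let $m\ge1$ be a sum of two squares, and put
\[
R=\sqrt m,\qquad \cE=\{\mu\in\Z^2:|\mu|^2=m\},\qquad N=|\cE|.
\]
The \emph{arithmetic random wave} on $\R^2/\Z^2$ is
\[
F(x)=\frac1{\sqrt N}\sum_{\mu\in\cE}a_\mu e^{2\pi i\langle\mu,x\rangle},
\]
where the $a_\mu$ are standard complex Gaussians, independent except that $a_{-\mu}=\overline{a_\mu}$. For a unit vector $\alpha$ and $L>0$, let
\[
\cZ=\#\{t\in[0,L]:F(t\alpha)=0\}
\]
be the number of nodal intersections with the segment of direction $\alpha$ and length $L$. Since $F$ is stationary, the starting point of the segment is irrelevant.

\paragraph{Known results.}
Rudnick and Wigman \cite{RW} showed that the mean is $\sqrt{2m}\,L$ for every smooth curve of length $L$, and that the variance is $O(m/N)$ for curves of nowhere vanishing curvature. For a fixed segment, Maffucci \cite[Theorems 1.1, 1.2, 1.4, 1.5]{M} proved the following as $N\to\infty$.
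\begin{enumerate}
\item[(i)] $\Var\cZ=O(m/N)$ if the slope is rational, with a constant depending on $\alpha$.
\item[(ii)] $\Var\cZ=O\bigl(m((\log m)/N)^{4/5}\bigr)$ for every slope.
\item[(iii)] $\Var\cZ=O(m/N)$ for every slope, assuming the conjecture that, for some $\epsilon>0$, arcs of length $R^{1/2+\epsilon}$ contain $O(1)$ points of $\cE$.
\item[(iv)] $\Var\cZ=O(m/N)$ for every slope, if the points of $\cE$ are more than $R^{1-\epsilon}$ apart for a fixed $0<\epsilon<1/2$. This holds for a density-one sequence of $m$.
\end{enumerate}
I know of no later improvement or simpler proof of these results. The conjecture in (iii) is reported as open even for arcs of length $R^{1/2}$ \cite{ZZ}, where Bourgain and Rudnick \cite[Lemma 2.1]{BR} proved the bound $O(\log m)$.

\begin{theorem}
There is an absolute constant $C$ such that, for all $m$, $\alpha$ and $L$ as above,
\[
\Var\cZ\le C(1+L)^2\,\frac mN.
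\]
\end{theorem}

This contains (i)--(iv). (For the constant in (i), note that a segment of rational slope is no longer than the closed geodesic containing it.) It improves (ii), removes the hypotheses of (iii) and (iv), and is uniform in the direction. A remark at the end shows that the order $m/N$ is optimal.

\paragraph{What is new in the proof.}
In \cite{M}, rational and irrational slopes are treated separately. For the latter, a sum over pairs of lattice points is split into three ranges, a geometric lemma reduces the count to short arcs, two parameters are optimised, and a bound for lattice points on short arcs is quoted or assumed.

Lemma~\ref{chords} replaces all of this. The variance does not require a bound for the number of points of $\cE$ in each unit strip, but only for the total number of \emph{pairs} that share a strip. Such pairs are controlled by the divisors of an integer that has exactly $N/2$ divisors. No result on short arcs is needed.

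The reduction to a lattice point count follows \cite{RW,M}. It uses the approximate Kac--Rice bound of Rudnick, Wigman and Yesha \cite[Proposition 2.2]{RWY}, which is quoted without proof in \cite{M}. To keep this note self-contained, Lemma~\ref{zeros} gives a short proof of the case we need. A reader who accepts that bound, as \cite{M} does, can skip this proof.

\paragraph{Notation.}
From now on all constants implied by $\ll$ and $O(\cdot)$ are absolute. For $v\in\R^2$, let $v^\perp$ be its rotation by $\pi/2$, and let
\[
x_v=\langle v,\alpha\rangle,\qquad y_v=\langle v,\alpha^\perp\rangle
\]
be its coordinates along and across the segment.

\section{Counting chords}

\begin{lemma}\label{chords}
For $j\in\Z$, let $n_j$ be the number of $\mu\in\cE$ in the strip $j\le x_\mu<j+1$. Then
\[
\sum_j n_j^2\ll N.
\]
\end{lemma}

\begin{proof}
Cut each strip into the halves $y\ge0$ and $y<0$. Since $(a+b)^2\le2a^2+2b^2$, it suffices to show that only $O(N)$ pairs $\mu\ne\nu$ in $\cE$ share a half-strip.

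For such a pair, $|x_\mu-x_\nu|<1$ and $y_\mu y_\nu\ge0$. Hence $(y_\mu-y_\nu)^2\le|y_\mu^2-y_\nu^2|=|x_\mu^2-x_\nu^2|$, and so
\begin{equation}\label{short}
|\mu-\nu|^2\le|x_\mu-x_\nu|\bigl(|x_\mu-x_\nu|+|x_\mu+x_\nu|\bigr)<2R.
\end{equation}
The integer vectors $\mu-\nu$ and $\mu+\nu$ are orthogonal, so
\[
\mu-\nu=kv,\qquad \mu+\nu=lv^\perp,
\]
where $v\in\Z^2$ has coprime coordinates, $k,l\in\Z$ and $k\ge1$. (This is the classical parametrisation behind Euler's factoring method.) The triple $(v,k,l)$ determines the pair. Putting $d=|v|^2$, the parallelogram law gives
\begin{equation}\label{euler}
d(k^2+l^2)=4m.
\end{equation}
The lemma now follows from three observations.

\smallskip
\emph{There are at most $N/2$ values of $d$.} Let $m_1$ be the largest divisor of $m$ composed of primes $\equiv1\pmod4$. By the two-squares theorem \cite[Theorem 278]{HW}, $m_1$ has $N/4$ positive divisors. A sum of two coprime squares is divisible neither by $4$ nor by a prime $\equiv3\pmod4$. So \eqref{euler} shows that $d$ is one of the $N/2$ divisors of $2m_1$.

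\smallskip
\emph{The value of $d$ determines $k$ and $|l|$.} Put $\rho=2R/\sqrt d$. By \eqref{euler} and \eqref{short},
\[
0<\rho^2-l^2=k^2<2R/d\le\rho .
\]
Dividing by $\rho+|l|$ gives $0<\rho-|l|<1$. Thus $|l|=\lfloor\rho\rfloor$, and then \eqref{euler} determines $k$.

\smallskip
\emph{The value of $d$ leaves $O(1)$ choices for $v$.} We have $|x_v|=|x_\mu-x_\nu|/k<1$, and therefore $\sqrt d-1<|y_v|\le\sqrt d$. So the lattice point $v$ is within distance $\sqrt2$ of one of the two points $\pm\sqrt d\,\alpha^\perp$.
\end{proof}

\section{From zeros to covariances}

Put $\omega=\sqrt2\,\pi R$ and $T=\omega L$. Then $\cZ$ is the number of zeros in $[0,T]$ of the stationary Gaussian process
\[
g(t)=F(t\alpha/\omega)=\frac1{\sqrt N}\sum_{\mu\in\cE}a_\mu e^{i\xi_\mu t},
\qquad \xi_\mu=\frac{2\pi x_\mu}{\omega}\in[-\sqrt2,\sqrt2].
\]
Since $\cE$ is invariant under $\mu\mapsto\mu^\perp$, we have $\sum x_\mu=0$ and $\sum x_\mu^2=Nm/2$. Thus $\sum\xi_\mu=0$ and $\sum\xi_\mu^2=N$, so $X(t)=(g(t),g'(t))$ is a standard Gaussian vector in $\R^2$. The cross-covariance matrix $A(s-t)$ of $X(s)$ and $X(t)$ has entries
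\begin{equation}\label{entries}
\E\bigl[g^{(p)}(s)g^{(q)}(t)\bigr]
=\frac1N\sum_{\mu\in\cE}(i\xi_\mu)^p(-i\xi_\mu)^q\,e^{i\xi_\mu(s-t)},
\qquad p,q\in\{0,1\}.
\end{equation}
We write $\|\cdot\|$ for the Euclidean norm of the entries of a matrix. Differentiating \eqref{entries} gives $\|A'\|^2\le2+4+4+8$, so $A$ is $5$-Lipschitz.

\begin{lemma}\label{zeros}
$\displaystyle \Var\cZ\ll1+\int_0^T\!\!\int_0^T\|A(s-t)\|^2\,ds\,dt.$
\end{lemma}

The division into two kinds of squares in the proof is from \cite{RW,RWY}. Bounding local zero counts by Jensen's formula is also a standard device; see for example \cite{BDFZ}.

\begin{proof}
Let $Z_I$ be the number of zeros of $g$ in a closed interval $I$. We first show that
\begin{equation}\label{local}
\E Z_I^2\ll1\qquad\text{if }|I|\le1.
\end{equation}
By stationarity we may assume $I\subset[0,1]$. The function $g$ is entire; let $M=\max_{|z|\le e}|g(z)|$. Jensen's formula gives
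\[
Z_I\le\log M-\log|g(0)|\le M+\bigl|\log|g(0)|\bigr|.
\]
Since $M\le\sum_{n\ge0}|g^{(n)}(0)|\,e^n/n!$ and $\E|g^{(n)}(0)|^2\le2^n$, Minkowski's inequality gives $\E M^2\ll1$. Also $\E\log^2|g(0)|\ll1$, because $g(0)$ is standard Gaussian. This proves \eqref{local}, and with it the lemma for $T\le1$.

For $T>1$, cut $[0,T]$ into $\lceil40T\rceil$ equal closed intervals, whose length is then between $1/41$ and $1/40$. Almost surely no endpoint is a zero. It therefore suffices to show, for any two of these intervals $I$ and $J$ (possibly equal), that
\begin{equation}\label{cov}
|\Cov(Z_I,Z_J)|\ll\iint_{I\times J}\|A(s-t)\|^2\,ds\,dt.
\end{equation}

\emph{Case 1: $\|A(s-t)\|>1/2$ somewhere on $I\times J$.} Since $A$ is $5$-Lipschitz, $\|A(s-t)\|\ge1/4$ on all of $I\times J$. The right side of \eqref{cov} is then $\gg1$, while the left side is $\ll1$ by \eqref{local} and Cauchy--Schwarz.

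\smallskip
\emph{Case 2: $\|A(s-t)\|\le1/2$ on $I\times J$.} For a real $2\times2$ matrix $B$ with $\|B\|<1$, let $\phi_B$ be the centred Gaussian density on $\R^4$ with the positive definite covariance matrix
$\left(\begin{smallmatrix}\mathrm{Id}&B\\ B^{\top}&\mathrm{Id}\end{smallmatrix}\right)$, and put
\[
K(B)=\iint_{\R^2}|uw|\,\phi_B(0,u,0,w)\,du\,dw .
\]
In the present case $I$ and $J$ are disjoint, because $A(0)=\mathrm{Id}$, and $(X(s),X(t))$ is nondegenerate on $I\times J$, with density $\phi_{A(s-t)}$. So the ordinary Kac--Rice formulas \cite[Chapters 3 and 6]{AW} apply. They read
\[
\E Z_I=\frac{|I|}\pi,\qquad \E Z_J=\frac{|J|}\pi,\qquad
\E[Z_IZ_J]=\iint_{I\times J}K(A(s-t))\,ds\,dt.
\]
The function $K$ is smooth on $\|B\|<1$, by differentiation under the integral sign. It is even, because $\phi_{-B}(0,u,0,w)=\phi_B(0,u,0,-w)$, and $K(0)=\pi^{-2}$. Hence $K(B)=\pi^{-2}+O(\|B\|^2)$ for $\|B\|\le1/2$, and \eqref{cov} follows.
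\end{proof}

\section{Proof of the Theorem}

The coefficients $(i\xi_\mu)^p(-i\xi_\mu)^q$ in \eqref{entries} have modulus at most $2$. Expanding the squared modulus of each entry and integrating, we get
\[
\int_0^T\!\!\int_0^T\|A(s-t)\|^2\,ds\,dt
\ll\frac1{N^2}\sum_{\mu,\nu\in\cE}\biggl|\int_0^Te^{i(\xi_\mu-\xi_\nu)t}\,dt\biggr|^2
=\frac{2\pi^2m}{N^2}\sum_{\mu,\nu\in\cE}\biggl|\int_0^Le^{2\pi i(x_\mu-x_\nu)t}\,dt\biggr|^2 .
\]
The last integral has modulus at most $\min(L,|x_\mu-x_\nu|^{-1})$. If $\mu$ and $\nu$ lie in the strips numbered $j$ and $j'$, this is $\ll(1+L)/(1+|j-j'|)$. By Lemma~\ref{zeros}, the inequality $2n_jn_{j'}\le n_j^2+n_{j'}^2$, and Lemma~\ref{chords},
\begin{align*}
\Var\cZ&\ll1+(1+L)^2\frac m{N^2}\sum_{j,j'}\frac{n_jn_{j'}}{(1+|j-j'|)^2}\\
&\ll1+(1+L)^2\frac m{N^2}\sum_jn_j^2
\ \ll\ 1+(1+L)^2\frac mN .
\end{align*}
The term $1$ is absorbed, because $N\le4m_1\le4m$. \qed

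\begin{remark}[Optimality; not used above]
Assaf, Buckley and Feldheim \cite[Proposition 3]{ABF} show that, for a centred stationary Gaussian process with covariance $r$ and $r(0)=-r''(0)=1$, the variance of the number of zeros in $[0,T]$ is at least
\[
\frac1{2\pi^2}\int_0^T\!\!\int_0^T\bigl(r(s-t)+r''(s-t)\bigr)^2\,ds\,dt.
\]
If $L\alpha\in\Z^2$, the distinct exponentials $e^{i\xi_\mu t}$ are orthogonal on $[0,T]$, and this gives
\[
\Var\cZ\ge \frac{mL^2}{N^2}\sum_{\mu\in\cE}(1-\xi_\mu^2)^2.
\]
For $L\alpha=(1,0)$ the summand is $\cos^2(2\arg\mu)$, and for $L\alpha=(1,1)$ it is $\sin^2(2\arg\mu)$. So for every $m$, one of these two segments has $\Var\cZ\ge m/(2N)$.
\end{remark}

\end{document}
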